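\documentclass[a4paper]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{listings}
\usepackage{hyperref}
\newcommand{\loopt}{{\scriptstyle\mathrm{LOOP}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\val}{\mathrm{val}}

\title{Ranking Templates for Disjunctive Loops:\\ Linear Constraints and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We show that linear programming suffices to prove termination of every linear loop program that has a $k$-phase ranking function, even if the loop contains disjunctions and strict inequalities.
For fixed $k$ our method takes polynomial time, whereas the complete method of Leike and Heizmann solves nonlinear constraints.
It returns a rational ranking function that may have more than $k$ phases.
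We then prove that four natural strengthenings fail.
Deciding whether two phases suffice is as hard as solving polynomial equations.
The exponent $O(k)$ of the running time is optimal under the Exponential Time Hypothesis.
Without a bound on $k$, no algorithm separates loops that have a multiphase ranking function from non-terminating loops, even for two disjuncts.
For the piecewise template this separation is NP-hard with two pieces.
\end{abstract}


\section{Introduction}

This paper is about the cost of completeness in template-based termination analysis.
We study \emph{linear loop programs}, whose transition relation is a disjunction of systems of linear inequalities.
Figure~\ref{fig-example} shows one with two disjuncts.
It terminates in two phases: $y$ grows until it reaches $1$, and from then on $q$ falls.

\begin{figure}[t]
\begin{center}
\begin{minipage}{48mm}
\begin{lstlisting}
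while ($q > 0$):
    if (*): $q$ := $q - 1$;
    else:   $q$ := $q - y$;
    $y$ := $y + 1$;
\end{lstlisting}
\end{minipage}
\begin{minipage}{66mm}
\begin{align*}
&(q > 0 \land q' = q - 1 \land y' = y + 1) \\
\lor\; &(q > 0 \land q' = q - y \land y' = y + 1)
\end{align*}
\end{minipage}
\end{center}
\caption{A loop with the $2$-phase ranking function $(1-y,\,q)$.}
\label{fig-example}
\end{figure}

Leike and Heizmann~\cite{LH14} proved that a ranking function matching a given template exists if and only if a certain existential constraint is satisfiable.
Their constraint is nonlinear, and the bound they give for solving it is exponential.
For the multiphase template and loops with a \emph{single} disjunct, Ben-Amram and Genaim~\cite{BG17} replaced it by a linear constraint.
Zhao, Zhao, and Gan~\cite{ZZG26} recently showed that for such loops existence is decidable even without a bound on the number of phases.
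These results do not cover disjunctions, and the linear constraint of \cite{BG17} already fails on Figure~\ref{fig-example}.

We remove the nonlinearity for all linear loop programs (Sections~\ref{sec-tree} and~\ref{sec-synthesis}).
If a loop with $m$ disjuncts has a $k$-phase ranking function, we find a termination argument by linear programming, in time polynomial in $km^k$ and the size of the loop.
The argument is a multiphase ranking function in the sense of \cite{BG17}, with rational coefficients and at most $km^k$ phases.

One would like more, above all a complete method that needs no bound $k$.
Section~\ref{sec-limits} rules out this and three other improvements.
\begin{itemize}
\item \emph{The number of phases cannot be preserved.}
Existence of a $2$-phase ranking function is $\exists\R$-complete over the reals, and equivalent to Hilbert's tenth problem for $\Q$ over the rationals (Theorem~\ref{thm-exact}).
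\item \emph{The bound $k$ cannot be dropped.}
No algorithm separates the loops that have a multiphase ranking function from the non-terminating loops.
This holds for two disjuncts and a fixed number of variables (Theorem~\ref{thm-unbounded}).
\item \emph{The exponent cannot be lowered} to $o(k)$ by any sound method, unless the Exponential Time Hypothesis fails (Theorem~\ref{thm-exponent}).
\item \emph{The result does not extend to all templates.}
No sound polynomial-time method handles all loops with a $2$-piece ranking function, unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm-piecewise}).
\end{itemize}
In the last three results the negative instances do not terminate.
These bounds therefore apply whatever kind of termination argument a method produces.


\section{Preliminaries}

Throughout, $\K$ is $\Q$ or $\R$.
Program states and coefficients of ranking functions range over $\K$, and all input coefficients are rational.
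We write $\|\cdot\|$ for the maximum norm and $[\varphi]\in\{0,1\}$ for the truth value of $\varphi$.

\subsection{Farkas' Lemma}

The affine form of Farkas' Lemma~\cite[Corollary 7.1h]{Sch86} says that a satisfiable system $Az\le b$ implies $c^Tz\le d$ iff there is $\lambda\ge0$ with $\lambda^TA=c^T$ and $\lambda^Tb\le d$.
If $A$ and $b$ are known, this condition is linear in $\lambda$, $c$, and $d$.

For a conjunction $P$ of strict and non-strict linear inequalities, let $\overline P$ be the result of making all inequalities non-strict.

\begin{lemma}\label{lem-farkas}
Let $g_1,\dots,g_r,h$ be affine functions.
If $P\land\bigwedge_j g_j\le0$ is satisfiable and implies $h\le0$, then there are $\mu_j\ge0$ such that $h\le\sum_j\mu_jg_j$ on $\overline P$.
\end{lemma}
\begin{proof}
Let $z_0$ satisfy $P\land\bigwedge_j g_j\le0$, and let $z$ satisfy $\overline P\land\bigwedge_j g_j\le0$.
The points $(1-t)z+tz_0$ with $0<t\le1$ satisfy the first system, so $h(z)\le0$ by continuity.
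Now apply Farkas' Lemma to the second system.
\qed
\end{proof}

\subsection{Linear Loop Programs and Ranking Functions}

\begin{definition}[Linear loop program]
A \emph{linear loop program} is a formula $\loopt(x,x')=\bigvee_{p\in I}P_p(x,x')$, where each $P_p$ is a conjunction of strict and non-strict linear inequalities.
Its solutions are called \emph{transitions}.
It \emph{terminates} iff there is no infinite sequence of states in which all consecutive pairs are transitions.
\end{definition}
We write $m=\#I$, and $|\loopt|$ for the bit size.
Unsatisfiable disjuncts can be discarded in polynomial time, so we assume that there are none.
For an affine function $f$ we put $\Delta f=f(x')-f(x)$.

\begin{definition}[Multiphase ranking function]
A tuple $(f_1,\dots,f_k)$ of affine functions is a \emph{$k$-phase ranking function} iff for some $\delta>0$ every transition satisfies
\[
\bigvee_{i=1}^k f_i(x)>0\;\;\land\;\;\Delta f_1<-\delta\;\;\land\;\;
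\bigwedge_{i=2}^k\big(\Delta f_i<-\delta\;\lor\;f_{i-1}(x)>0\big).
\]
It is a \emph{cumulative} $k$-phase ranking function iff this holds with $\bigvee_{j<i}f_j(x)>0$ in place of $f_{i-1}(x)>0$.
\end{definition}
The first notion is the multiphase template of \cite{LH14}.
The second is more general and is, up to scaling and adding constants, the notion used in \cite{BG17} and later work.
They agree for $k\le2$.
Both prove termination: along an infinite execution $f_1,\dots,f_k$ would tend to $-\infty$ one after another, contradicting the first conjunct.

\begin{definition}[Piecewise ranking function \cite{LH14}]
Affine functions $f_1,f_2,g_1,g_2$ form a \emph{$2$-piece ranking function} iff for some $\delta>0$ every transition satisfies the following.
Both $f_1(x)$ and $f_2(x)$ are positive, $g_i(x)\ge0$ for some $i$, and $f_j(x')<f_i(x)-\delta$ whenever $g_i(x)\ge0$ and $g_j(x')\ge0$.
\end{definition}


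\section{The Tree Template}\label{sec-tree}

The constraint of \cite{LH14} is nonlinear because unknown functions are multiplied by unknown Farkas coefficients, which differ from one disjunct to another.
We give each resulting linear combination a function symbol of its own.
This leads to a tree of functions, as in the polyranking principle of Bradley, Manna, and Sipma~\cite{BMS05}.

\begin{definition}[Tree template]
Let $J\subseteq I$, $p_0\in J$, and $k\ge1$.
The \emph{tree template} for $(J,p_0,k)$ has an affine function symbol $h_w$ and a parameter $\delta_w\ge0$ for each word $w$ over $J$ of length less than $k$.
We put $h_w=0$ for words of length $k$ and write $\epsilon$ for the empty word.
A \emph{solution} is an assignment that makes the following implications valid.
\begin{align}
\overline P_{p_0}&\;\rightarrow\; h_\epsilon(x)\ge1 \label{eq-root}\\
\overline P_{p}&\;\rightarrow\; \Delta h_w\le h_{wp}(x)-\delta_w
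&&\text{for all } p\in J,\ |w|<k \label{eq-node}
\end{align}
A solution is \emph{proper} iff $\delta_w\ge1$ or $h_w=0$ for every $w$.
\end{definition}
In a proper solution, each nonzero function decreases once all its children are non-positive.
When the root has become non-positive, the disjunct $p_0$ is disabled.
Properness is a disjunctive condition, but it requires no search.

\begin{lemma}\label{lem-solve}
In time polynomial in $|\loopt|$ and $km^k$ one can decide whether the tree template has a proper solution over $\K$ and, if so, compute a rational one.
\end{lemma}
\begin{proof}
Farkas' Lemma turns \eqref{eq-root}, \eqref{eq-node}, and $\delta_w\ge0$ into a rational system $\Phi$ of linear inequalities.
As long as there is an unmarked word $w$ for which $\Phi\land\delta_w\ge1$ is unsatisfiable, mark $w$ and add the equations $h_w=0$ to $\Phi$.
These tests have the same outcome over $\Q$ and $\R$.
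By induction, every proper solution satisfies all added equations.

If $\epsilon$ gets marked, there is no proper solution, since $h_\epsilon=0$ violates \eqref{eq-root}.
Otherwise, when marking stops, compute a rational solution of $\Phi\land\delta_w\ge1$ for each unmarked $w$.
Solutions are closed under addition, and the sum of these solutions is proper.
There are $t\le km^{k-1}$ words, and we solve $O(t^2)$ linear programs of size polynomial in $|\loopt|$ and $t$.
\qed
\end{proof}

\begin{lemma}\label{lem-complete}
Suppose that $\loopt$ has a cumulative $k$-phase ranking function.
Then every nonempty $J\subseteq I$ contains a $p_0$ such that the tree template for $(J,p_0,k)$ has a proper solution.
\end{lemma}
\begin{proof}
Scale the ranking function $(f_1,\dots,f_k)$ so that $\delta=1$.
Let $r$ be least such that $P_{p_0}\land\bigwedge_{j\le r}f_j(x)\le0$ is unsatisfiable for some $p_0\in J$.
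Then $1\le r\le k$.
For all $p\in J$ and $i\le r$, the system $P_p\land\bigwedge_{j<i}f_j(x)\le0$ is satisfiable and implies $\Delta f_i+1\le0$.
For $p=p_0$ and $i=r$ it also implies $-f_r(x)\le0$.
Lemma~\ref{lem-farkas} gives $\mu_{p,i,j}\ge0$ and $\nu_j\ge0$ with
\begin{align}
\Delta f_i&\le\sum_{j<i}\mu_{p,i,j}f_j(x)-1&&\text{on }\overline P_p\quad(p\in J,\ i\le r),\label{eq-mu}\\
0&\le f_r(x)+\sum_{j<r}\nu_jf_j(x)&&\text{on }\overline P_{p_0}.\label{eq-nu}
\end{align}
Define non-negative vectors $c_w\in\K^r$ by
\[
c_\epsilon=(\nu_1,\dots,\nu_{r-1},1),\qquad
c_{wp,j}=\sum_{j<i\le r}c_{w,i}\,\mu_{p,i,j}.
\]
By induction $c_{w,j}=0$ for $j>r-|w|$, so $c_w=0$ for $|w|=k$.
Put $h_w=\sum_jc_{w,j}f_j$ and $\delta_w=\sum_jc_{w,j}$.
Summing \eqref{eq-mu} with weights $c_{w,i}$ gives \eqref{eq-node}.
Now add $1$ to $h_\epsilon$.
This preserves \eqref{eq-node}, and \eqref{eq-nu} gives \eqref{eq-root}.
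We have $\delta_\epsilon\ge1$, and $\delta_w=0$ implies $h_w=0$.
Hence a large multiple of this solution is proper.
\qed
\end{proof}

\begin{example}\label{ex-nested}
For the loop in Figure~\ref{fig-example} and $k=2$, a proper solution is
\[
h_\epsilon=q+1,\qquad h_1=0,\qquad h_2=1-y,\qquad \delta_\epsilon=\delta_2=1,\qquad\delta_1=0.
\]
The tree has to branch.
A \emph{nested} ranking function~\cite{LH15,BG17} requires $f_d(x)>0$, $\Delta f_i<f_{i-1}(x)$ for $1<i\le d$, and $\Delta f_1<-\delta$.
If $f_i$ is bounded below on $q>0$, it does not depend on $y$, and the first disjunct shows that $f_{i-1}$ is bounded below too.
So $f_1$ does not depend on $y$, and it fails to decrease in the second disjunct at $y=0$.
\end{example}


\section{Synthesizing Ranking Functions}\label{sec-synthesis}

Our method removes one disjunct per round, as shown in Figure~\ref{fig-method}.

\begin{figure}[t]
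\begin{description}
\item[Input:] a linear loop program with disjuncts indexed by $I$, and $k\ge1$
\item[Output:] a cumulative multiphase ranking function, or \texttt{null}
\end{description}
\begin{lstlisting}
$J$ := $I$;  $F$ := empty list
while $J \neq \emptyset$:
    find $p_0 \in J$ and a proper solution for $(J, p_0, k)$
    if there is none: return null
    append the nonzero $h_w$ to $F$, longer words first
    $J$ := $J \setminus \{p_0\}$
return $F$
\end{lstlisting}
\caption{Synthesis by linear programming. Proper solutions are found with Lemma~\ref{lem-solve}.}
\label{fig-method}
\end{figure}

\begin{theorem}[Soundness]\label{thm-sound}
A list returned by the algorithm is a cumulative multiphase ranking function with rational coefficients and at most $km^k$ phases.
\end{theorem}
\begin{proof}
There are $m$ rounds, and each appends at most $km^{k-1}$ functions.
Consider a transition $(x,x')$.
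It satisfies some disjunct, and the root of the round that removes this disjunct is positive at $x$ by \eqref{eq-root}.

Now let $h_w$ be an entry of the list such that all earlier entries are non-positive at $x$.
By \eqref{eq-root}, the transition satisfies no disjunct removed in an earlier round.
So it satisfies $P_p$ for some $p$ in the set $J$ of the round that produced $h_w$.
The function $h_{wp}$ is zero or an earlier entry, so \eqref{eq-node} gives $\Delta h_w\le-1$.
Thus we can take $\delta=\frac12$.
\qed
\end{proof}

\begin{theorem}[Completeness]\label{thm-complete}
The algorithm runs in time polynomial in $|\loopt|$ and $km^k$.
If $\loopt$ has a $k$-phase ranking function over $\K$, or merely a cumulative one, then the algorithm does not return \texttt{null}.
\end{theorem}
\begin{proof}
Lemma~\ref{lem-solve} is invoked at most $m^2$ times.
Under the hypothesis, every round succeeds by Lemma~\ref{lem-complete}.
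\qed
\end{proof}

\begin{remark}
As in \cite{BG17}, integer states can be handled at the cost of computing integer hulls.
The convex hull of the integer points of $P_p$ has the form $\mathrm{conv}(V)+\mathrm{cone}(W)$ with finite sets $V,W$ of integer vectors~\cite[Chapter 16]{Sch86}.
Rounding the coefficients of $W$ up and down writes each of its points as a convex combination of integer points of $P_p$ at uniformly bounded distance from it.
Let $(f_i)_i$ be a cumulative $k$-phase ranking function for the integer transitions, and let $c$ be large.
If $f_j+c\le0$ at a point of the hull, then $f_j\le0$ at all these nearby integer points.
It follows that $(f_i+c)_i$ is a cumulative $k$-phase ranking function for the union of the hulls, and Theorem~\ref{thm-complete} applies.
\end{remark}


\section{Limits of Ranking Function Synthesis}\label{sec-limits}

A \emph{termination prover} is an algorithm that halts on every linear loop program and accepts only terminating ones.
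By Section~\ref{sec-synthesis} there is a termination prover that, given $k$, runs in time $|\loopt|^{O(k)}$ and accepts all loops with a $k$-phase ranking function.

\subsection{Prescribing the Number of Phases}

\begin{theorem}\label{thm-exact}
Deciding whether a linear loop program has a $2$-phase ranking function over $\K$ is polynomial-time equivalent to deciding whether a system of polynomial equations with integer coefficients has a solution in $\K$.
\end{theorem}
\begin{proof}
The constraint of \cite{LH14} is an existential sentence of polynomial size over the ordered field $\K$.
It can be turned into equations in the usual way, because the non-negative elements of $\K$ are the sums of four squares.

Conversely, take a system of equations, without loss of generality quadratic.
Write each unknown as a difference of two unknowns, move negative terms to the other side, and name all subterms.
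This gives an equisatisfiable system in $\eta=(\eta_0,\dots,\eta_n)$ that consists of $\eta_0=1$ and equations $\eta_i+\eta_j=\eta_l$ and $\eta_i\eta_j=\eta_l$.
If it is solvable, it has a non-negative solution.

Let $e_0,\dots,e_n$ be the unit column vectors.
To each equation we assign a pair of matrices with two columns:
\begin{align*}
\eta_i+\eta_j=\eta_l&:\quad X=(e_0,\;e_i+e_j),\quad Y=(e_0,\;e_l),\\
\eta_i\eta_j=\eta_l&:\quad X=(e_0,\;e_i),\quad Y=(e_j,\;e_l).
\end{align*}
Given $\eta_0=1$, the equation holds iff $\eta Y=\mu\,\eta X$ for some $\mu$, and then $\mu$ is $1$ or $\eta_j$, respectively.
We add the pair $X=Y=\Id$.
The loop has variables $u,w\in\K^{n+1}$ and $z\in\K$, and for each pair the disjunct
\[
z\le0\land z'=z-1\land u'=u\land w=0\land
\exists s.\,\big(u=Xs\land w'=Ys+(z-1)e_0\big).
\]
The quantifier is removed by Gaussian elimination.

Let $\eta\ge0$ be a solution.
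Choose $\varepsilon>0$ with $\varepsilon\mu\le1$ for the multipliers $\mu$ of all pairs, and put $f_1=\eta u+\varepsilon z$ and $f_2=\eta w+1$.
Every transition has $\Delta f_1=-\varepsilon$ and $f_2(x)=1$.
If $f_1(x)\le0$, then
\[
\Delta f_2=\mu\,\eta u+z-1\le(1-\varepsilon\mu)z-1\le-1 .
\]
So $(f_1,f_2)$ is a $2$-phase ranking function.

Now let $f_1=\xi u+\tilde\xi w+az+b$ and $f_2=\tilde\eta u+\eta w+\tilde az+\tilde b$ form a $2$-phase ranking function.
In the disjunct for $(\Id,\Id)$ the vector $w'$ takes every value, so $\Delta f_1=\tilde\xi w'-a<0$ forces $\tilde\xi=0$ and $a>0$.
Hence $f_1(x)\le0$ for $s=0$ and all sufficiently negative $z$.
For these transitions $f_2(x)>0$ gives $\tilde a\le0$, and then $\Delta f_2=(z-1)\eta_0-\tilde a<0$ gives $\eta_0>0$.

Fix such a $z$ and any pair $(X,Y)$.
If $\xi Xs\le0$, then $f_1(x)\le0$, and hence $\Delta f_2<0$, for all positive multiples of $s$.
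Thus $\eta Ys\le0$.
By Farkas' Lemma, $\eta Y=\mu\,\xi X$ for some $\mu\ge0$.
The pair $(\Id,\Id)$ and $\eta\ne0$ show that $\xi$ is a positive multiple of $\eta$.
Therefore $\eta/\eta_0$ solves the system.
\qed
\end{proof}

Over $\R$ the problem is thus $\exists\R$-complete.
A recent preprint~\cite{OAI26} shows that solvability of polynomial equations in $\Q$ is undecidable.
By that result, which we use nowhere else, existence of a rational $2$-phase ranking function is undecidable.
The same holds for integer states, since for rational $f_1,f_2$ the last two paragraphs need only integer $s$ and $z$.

\subsection{From Cone Programs to Loops}

The remaining reductions start from homogeneous systems.

\begin{definition}[Cone program]
A \emph{cone program} consists of a rational polyhedral cone $G\subseteq\K^n$ and finitely many rational polyhedral cones $C_p\subseteq G\times G$, called \emph{rules}.
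We require a constant $c_0$ such that under each rule every $x\in G$ has a successor of norm at most $c_0\|x\|$.
A \emph{run} is a finite sequence of states connected by rules.
\end{definition}
Runs that follow the same sequence of rules can be added, and runs can be multiplied by non-negative scalars.
Rules may be written with auxiliary existential variables.
In a loop these become the primed copies of extra program variables whose unprimed copies are unconstrained.

Fix a cone program, a linear form $g$, and a vector $\sigma$ with $-\sigma\in G$.
The \emph{associated loop} has three more variables and, for each rule, the disjunct
\begin{align*}
&q_3>0\;\land\;(x,\,x'+\sigma)\in C_p\\
\land\;&q_1'=q_1+g(x)-1\;\land\;q_2'=q_2+q_1-1\;\land\;q_3'=q_3+q_2-1 .
\end{align*}
A \emph{chain} is a sequence of linear forms $\ell_1,\dots,\ell_r=g$ such that $\ell_i(\sigma)\ge1$ and every rule satisfies $\Delta\ell_i\le\max\{0,\ell_{i-1}(x)\}$, where $\ell_0=0$.

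\begin{lemma}\label{lem-cone}
Suppose that some rule contains $(x,Hx)$ for all $x\in G$, where $H$ is a linear map with $(H-\Id)^3=0$ and $gH=g$.
\begin{enumerate}[(a)]
\item If there is a chain of length $r$, the associated loop has an $(r+3)$-phase ranking function.
\item If some run leads from $0$ to a state with $g>0$, the associated loop does not terminate.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $(\ell_1,\dots,\ell_r,q_1,q_2,q_3)$.
In the loop, the first entry always drops by at least $1$, and every other entry does so when its predecessor is non-positive.
The last entry is positive.

For (b), let the given run have $d$ steps.
We first ignore the $q_i$.
A step of the loop applies a rule and subtracts $\sigma$, so it stays in $G$.
Let $x\in G$ with $\|x\|\le R$, and let $N$ be an integer with $1\le N\le R$.
We construct a \emph{round} of $d+N$ steps from $x$.
The constants hidden in $O(\cdot)$ do not depend on $x$, $R$, or $N$.

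Follow the rules of the given run from $x$, keeping all norms in $O(R)$.
Add $O(R)$ times the given run, so that $g\ge(2+|g(\sigma)|)R$ holds after these $d$ steps.
Then take $N$ steps $x\mapsto Hx-\sigma$.
Each changes $g$ by $-g(\sigma)$, so $g$ stays at least $2R$.
The entries of $H^j$ are polynomials in $j$ of degree at most $2$, so the final norm is $O(N^2(R+N))=O(N^2R)$.
Hence there is an integer $c\ge1$, independent of $x,R,N$, such that the states $x_t$ of the round satisfy
\[
g(x_t)-1\ge\gamma_tR\quad\text{and}\quad\|x_{d+N}\|\le cN^2R,
\]
where $\gamma_t=-c$ for $t<d$ and $\gamma_t=1$ for $t\ge d$.

Define $\pi_i(0)=0$ and
\[
\pi_1(t+1)=\pi_1(t)+\gamma_t,\qquad
\pi_i(t+1)=\pi_i(t)+\pi_{i-1}(t)-1\quad(i=2,3).
\]
For $t\ge d$, $\pi_i$ is a polynomial of degree $i$ with positive leading coefficient.
So we can choose an integer $b>0$ with $\pi_3(t)>-b$ for all $t$, and then $N\ge1$ with
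\[
\pi_1(d+N)\ge0,\qquad\pi_2(d+N)\ge0,\qquad\pi_3(d+N)\ge bcN^2 .
\]
Suppose that a round starts with $R\ge N$, $\|x\|\le R$, $q_1,q_2\ge0$, and $q_3\ge bR$.
Since $R\ge1$, induction on $t$ shows that after $t$ steps
\[
q_1\ge R\pi_1(t),\qquad q_2\ge R\pi_2(t),\qquad q_3\ge R(b+\pi_3(t))>0 .
\]
Thus the guard holds throughout, and the round ends in a state that meets the starting conditions with $cN^2R$ in place of $R$.
Beginning with $x=0$, $R=N$, and $(q_1,q_2,q_3)=(0,0,bN)$, we obtain an infinite execution.
\qed
\end{proof}

\subsection{Unboundedly Many Phases}

\begin{theorem}\label{thm-unbounded}
There is a number $n_0$ such that, among linear loop programs with two disjuncts and $n_0$ variables, no decidable set contains all loops that have a multiphase ranking function and only terminating loops.
\end{theorem}
\begin{proof}
A \emph{queue automaton} has a finite state set $S$ with an initial state $s_0$ and final states $\mathit{acc}$ and $\mathit{rej}$.
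For each non-final $s$ and letter $p\in\{1,-1\}$ it has a state $\tau(s,p)$ and a word $\alpha(s,p)$, and it steps from the configuration $(s,pw)$ to $(\tau(s,p),\,w\,\alpha(s,p))$.
Queue automata simulate Turing machines~\cite{Man74}, and there are disjoint recursively enumerable sets that no decidable set separates~\cite{Rog67}.
So we can fix an automaton such that no decidable set separates the words $w_0$ for which $(s_0,w_0)$ leads to $\mathit{acc}$ from those for which it leads to $\mathit{rej}$.
From $w_0$ we compute a loop that has a multiphase ranking function in the first case and does not terminate in the second.

\paragraph{Configurations as linear forms.}
For a word $w$ with letters $a_1,a_2,\dots$ put
\[
\val(w)=\sum_i3a_i4^{-i},\qquad \rho(w)=\big(\val(w),\,4^{-|w|},\,1\big)^T .
\]
Note that $|\val(w)|+4^{-|w|}\le1$.
With $\alpha=\alpha(s,p)$, let
\[
F_{s,p}=\begin{pmatrix}4&\;4\val(\alpha)\;&-3p\\0&4^{1-|\alpha|}&0\\0&0&1\end{pmatrix}.
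\]
For each letter $a$, direct computation gives
\begin{align}\label{eq-queue}
F_{s,p}\,\rho(aw)=\rho(w\alpha)+\big(3(a-p),0,0\big)^T .
\end{align}
Let $\Gamma$ be the cone of families $y=(y_s)_{s\in S}$ of $3\times3$ matrices in which every member $X$ satisfies $|X_{ij}|\le-X_{11}$ for all $i,j$.
Define linear forms $\lambda_{s,w}$ and linear maps $M_p$ by
\[
\lambda_{s,w}(y)=\rho(w)^Ty_s\,\rho(w),\qquad
(M_py)_s=\begin{cases}F_{s,p}^T\,y_{\tau(s,p)}\,F_{s,p}&\text{if $s$ is not final,}\\0&\text{otherwise.}\end{cases}
\]
The first column of $F_{s,p}$ is $(4,0,0)^T$, and in each column the absolute values sum to at most $4$.
Hence $M_p\Gamma\subseteq\Gamma$.
For non-final $s$ we have
\begin{align}\label{eq-step}
\lambda_{s,pw}M_p=\lambda_{\tau(s,p),\,w\alpha(s,p)}
\qquad\text{and}\qquad
\lambda_{s,pw}M_{-p}\le0\ \text{ on }\Gamma .
\end{align}
The equation follows from \eqref{eq-queue}.
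For the inequality, \eqref{eq-queue} shows that $z=F_{s,-p}\,\rho(pw)$ has $|z_1|\ge5$ and $|z_2|+|z_3|\le2$.
So every member $X$ of a family in $\Gamma$ satisfies $z^TXz\le X_{11}(z_1^2-4|z_1|-4)\le0$.

Let $e\in\Gamma$ have the member $\mathrm{diag}(-1,0,1)$ at $\mathit{rej}$ and $0$ elsewhere.
Then $\lambda_{\mathit{rej},w}(e)=1-\val(w)^2>0$, and $\lambda_{s,w}(e)=0$ for $s\ne\mathit{rej}$.

\paragraph{The cone program.}
States are triples $(u,v,y)\in G=\Gamma^3$, and there are two rules:
\begin{align*}
u'&=u,& v'&=v+y+\theta e\ \text{ for some }\theta\ge0,& y'&=y+M_1u;\\
u'&=u+v,& v'&=v,& y'&=y+M_{-1}u.
\end{align*}
Both lead from $G$ into $G$.
Write the first rule with $\theta=0$ as $\Id+A$, and the second as $\Id+B$.
Then
\[
A^2(u,v,y)=(0,M_1u,0),\qquad B^2(u,v,y)=(0,0,M_{-1}v),\qquad A^3=B^3=0 .
\]
Let $g=\lambda_{s_0,w_0}(u)$ and $H=\Id+A$, so that $gH=g$.
Let every matrix in $\sigma$ be $\mathrm{diag}(1,0,1)$.
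Then $-\sigma\in G$, and each $\lambda_{s,w}$ is at least $1$ on each of the three parts of $\sigma$.
The associated loop has two disjuncts, and only $g$ depends on $w_0$.

Suppose that the automaton reaches a final state after reading $p_0,\dots,p_{L-1}$.
Let $\lambda_0,\dots,\lambda_L$ be the forms of its successive configurations.

\paragraph{Acceptance.}
Here $\lambda_t(e)=0$ for all $t$.
So a rule changes $\lambda_t(u)$ by $0$ or $\lambda_t(v)$, and it changes $\lambda_t(v)$ by $0$ or $\lambda_t(y)$.
It does not change $\lambda_L(y)$.
For $t<L$ it changes $\lambda_t(y)$ by $\lambda_{t+1}(u)$ or by a non-positive amount, by \eqref{eq-step}.
Thus
\[
\lambda_L(y),\ \lambda_L(v),\ \lambda_L(u),\ \lambda_{L-1}(y),\ \dots,\ \lambda_0(y),\ \lambda_0(v),\ \lambda_0(u)
\]
is a chain, and Lemma~\ref{lem-cone}(a) gives a multiphase ranking function.

\paragraph{Rejection.}
The first rule leads from $0$ to $(0,e,0)$.
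For $j\in\mathbb{N}$, the maps
\[
U_1(j)=(\Id+A)^j(\Id+B),\qquad U_{-1}(j)=(\Id+A)(\Id+B)^j
\]
are realized by runs.
They are polynomials in $j$ of degree at most $2$, and their coefficients of $j^2$ are $\frac12A^2(\Id+B)$ and $\frac12(\Id+A)B^2$.
For either $p$, this coefficient of $U_p$ sends every triple $(0,v,\ast)$ to a triple $(0,\frac12M_pv,\ast)$.
Therefore
\[
g\,(\Id+B)\,U_{p_0}(j)\cdots U_{p_{L-1}}(j)\,(0,e,0)
\]
is a polynomial in $j$ of degree at most $2L$, in which $j^{2L}$ has the coefficient
\[
2^{-L}\lambda_0(M_{p_0}\cdots M_{p_{L-1}}e)=2^{-L}\lambda_L(e)>0 .
\]
For large $j$ we get a run from $0$ to a state with $g>0$.
By Lemma~\ref{lem-cone}(b) the loop does not terminate.
\qed
\end{proof}

\begin{corollary}
For loops with two disjuncts and $n_0$ variables, existence of a multiphase ranking function is undecidable, and the least number of phases has no computable bound in terms of $|\loopt|$.
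The same holds for cumulative ones.
\end{corollary}
\begin{proof}
A decision procedure would contradict Theorem~\ref{thm-unbounded}.
So would a computable bound, by Theorems~\ref{thm-sound} and~\ref{thm-complete}.
\qed
\end{proof}

\subsection{The Exponent}\label{ssec-exponent}

We reduce from the clique problem.
It is NP-hard, and under the Exponential Time Hypothesis (ETH) no algorithm decides whether a graph with vertex set $V$ has a $k$-clique in time $\phi(k)\,|V|^{o(k)}$ for a computable $\phi$~\cite{CHKX06}.

Fix a graph without self-loops and $2\le k\le|V|$.
A \emph{clique} is a tuple $v\in V^k$ with pairwise adjacent entries.
An \emph{additive function} on $V^k$ has the form $x(v)=\sum_jx[j,v_j]$, and we store it in the $k|V|$ variables $x[j,a]$.
The condition that $x\le0$ on a product $V_1\times\dots\times V_k$ is linear with $k$ auxiliary variables: $t_j\ge x[j,a]$ for $a\in V_j$, and $\sum_jt_j\le0$.
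All rules below are built from such conditions and equations, so they have polynomial size.

A \emph{conflict} is a tuple $(i,a,j,b)$ with $i\ne j$ and non-adjacent $a,b\in V$, where $a=b$ is allowed.
An additive function is \emph{harmless} for this conflict if it is non-positive wherever $v_i\ne a$ or $v_j\ne b$.
For a prefix $u$, let $V_u$ be the set of tuples that extend $u$.
We use two facts.
\begin{enumerate}[({A}1)]
\item Harmless functions are non-positive at cliques.
At any other tuple, some harmless function of the form $[v_i=a]+[v_j=b]-1$ is positive.
\item Let $u\in V^{i-1}$, let $\varphi:V^k\to\K$ be any function, and let $\beta_a\le\min_{V_{ua}}\varphi$ for $a\in V$.
Then some additive function is at most $\varphi$ everywhere and equals $\beta_a$ on each $V_{ua}$.
Indeed, take $\beta_{v_i}-c\sum_{j<i}[v_j\ne u_j]$ with $c$ large.
\end{enumerate}

\begin{theorem}\label{thm-exponent}
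Given a loop and $k$ in unary, it is NP-hard to distinguish loops with a $k$-phase ranking function from non-terminating loops.
Under ETH this cannot be done in time $\phi(k)\,|\loopt|^{o(k)}$ for any computable $\phi$.
\end{theorem}
\begin{proof}
A state consists of a number $x_0$ and additive functions $x_1,\dots,x_{k+1}$, and $G$ is the whole space.
There is a rule $H=\Id$ that changes nothing.
Each of the other rules changes only the register that appears primed:
\begin{itemize}
\item for each conflict, $x_{k+1}'-x_{k+1}$ is harmless for it;
\item for each $1\le i\le k$ and $a\in V$, $\;x_i'(v)-x_i(v)\le[v_i=a]\,x_{i+1}(v)$ for all $v$;
\item $x_0'-x_0\le x_1(v)$ for all $v$.
\end{itemize}
Each of these is satisfied by subtracting the constant $k\|x\|$ from its register, so this is a cone program.
Let $g=x_0$, and let every register of $\sigma$ be the constant $1$.

If $v$ is a clique, then $x_{k+1}(v),\dots,x_1(v),x_0$ is a chain.
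By Lemma~\ref{lem-cone}(a) the associated loop has a $(k+5)$-phase ranking function.

Suppose that there is no clique.
We show for $i=k+1,\dots,1$ that for each $u\in V^{i-1}$ and from each state, some run changes only $x_i,\dots,x_{k+1}$ and ends with $x_i>0$ on $V_u$.
For $i=k+1$, add a large multiple of the function from (A1).
For $i\le k$, treat the vertices $a\in V$ in turn.
By induction we can make $x_{i+1}$ positive on $V_{ua}$.
By (A2), the rule for $(i,a)$ then allows an increment that is positive on $V_{ua}$ and zero on the rest of $V_u$.
We repeat it until $x_i>0$ on $V_{ua}$.
This proves the claim.

Starting from $0$, we can thus make $x_1$ positive everywhere, and then make $x_0$ positive.
By Lemma~\ref{lem-cone}(b) the loop does not terminate.
The loop is computed in time polynomial in $|V|$, so both statements follow.
\qed
\end{proof}

\subsection{The Piecewise Template}

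\begin{theorem}\label{thm-piecewise}
It is NP-hard to distinguish loops with a $2$-piece ranking function from non-terminating loops.
\end{theorem}
\begin{proof}
We keep the notation of Section~\ref{ssec-exponent}.
Consider the cone program on a single additive function $x$ with the following rules:
\begin{itemize}
\item for each conflict, $x'-x$ is harmless for it;
\item for each $1\le i\le k$ and $a\in V$, the \emph{halving rule} $x'(v)\le2^{-[v_i=a]}\,x(v)$ for all $v$.
\end{itemize}
Let $\mathbf 1$ represent the constant function $1$.
The loop has two more variables $q$ and $r$, and each disjunct contains $q>0\land r\ge0\land r'=r$.
For each rule $C_p$ there is a disjunct with
\[
(x,\,x'+\mathbf 1)\in C_p\;\land\;q'=q-1,
\]
and there is one \emph{restart} disjunct with
\[
\big(\forall v.\;x(v)\ge1\big)\;\land\;x'=-\mathbf 1\;\land\;q'=r .
\]

Let $v$ be a clique.
Put $g_1=-x(v)$, $f_1=q$, $g_2=x(v)$, $f_2=q+r+1$, and $\delta=\frac12$.
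In a step other than a restart, $x(v)\le0$ implies $x'(v)\le-1$.
So such a step never leads from piece $1$ to piece $2$, and in the three other cases the rank drops by at least $1$.
A restart leads only from piece $2$ to piece $1$, and the rank drops by $q+1$.
Thus we have a $2$-piece ranking function.

Suppose that there is no clique.
We show by downward induction on $|u|$ that some run of the cone program leads from $0$ to a function that is positive on $V_u$.
For $|u|=k$ this is (A1).
Let $|u|=i-1<k$.
Assume that a run from $0$ ends positive on $Z=\bigcup_{b\in W}V_{ub}$, where initially $W=\emptyset$, and let $a\notin W$.
It suffices to reach a function that is positive on $Z\cup V_{ua}$.

Scale the run so that it ends at least $1$ on $Z$.
By induction there is a second run from $0$, with $d$ steps, that ends in a function $y$ with $y\ge1$ on $V_{ua}$.
Put $\varepsilon=2^{-d-2}/\max_v|y(v)|$.
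By (A2), repeated use of the halving rule for $(i,a)$ extends the first run to a function that is at least $1$ on $Z$ and at least $-\varepsilon$ on $V_{ua}$.
Continue with the $d$ rules of the second run.
At a conflict rule keep $x$ unchanged.
At a halving rule use (A2) to keep the bound $-\varepsilon$ on $V_{ua}$ while at most halving the bound on $Z$.
Finally add $2\varepsilon$ times the second run to these $d$ steps.
The last function is at least $2^{-d}-2^{-d-1}>0$ on $Z$ and at least $\varepsilon$ on $V_{ua}$.
This completes the induction.

So some run, say with $D$ steps, leads from $0$ to a function that is positive everywhere.
Follow its rules in the loop from $x=-\mathbf 1$ and $q=r=D+1$, and add a large multiple of the run to the $x$-components.
We arrive at a state with $q=1$ and $x(v)\ge1$ for all $v$.
A restart closes a cycle, so the loop does not terminate.
\qed
\end{proof}


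\section{Related Work}

The multiphase and piecewise templates and their synthesis by nonlinear constraints are due to Leike and Heizmann~\cite{LH14}.
The journal version~\cite{LH15} adds nested ranking functions.
Both papers also discuss compositions of templates, which Theorem~\ref{thm-complete} does not address.
A survey of the area is \cite{BGOW25}.

Ben-Amram and Genaim~\cite{BG17} show that nested ranking functions are as strong as multiphase ones for a single disjunct.
Lemma~\ref{lem-complete} extends their argument to disjunctions, where their statement itself fails (Example~\ref{ex-nested}).
Trees of eventually negative expressions come from Bradley, Manna, and Sipma~\cite{BMS05}, whose method takes a template tree as input.
We add that the shape of the tree can be found by linear programming, and that trees of depth $k$ capture all $k$-phase ranking functions.

Removing transitions round by round is standard for lexicographic ranking functions, which can be synthesized in polynomial time for disjunctive loops~\cite{ADFG10,BG14}.
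For one lexicographic class, prescribing two components makes the problem NP-complete~\cite{BG15}.
Theorem~\ref{thm-exact} is a multiphase counterpart of that result, and it starts from a normal form for equations in the style of Shor~\cite{Sho91}.

For a single disjunct with non-strict inequalities, existence of a multiphase ranking function of unbounded depth was studied in \cite{BDG19}.
Genaim~\cite{Gen26} decides it for affine updates, and Zhao, Zhao, and Gan~\cite{ZZG26} show that it is coNP-complete in general.
Termination of such loops over $\R$ and $\Q$ is decidable as well~\cite{KOW26,WT26,ZZG26}.
Theorem~\ref{thm-unbounded} shows that with a second disjunct every property between these two becomes undecidable.
The authors of \cite{ZZG26} also announce companion notes on further open problems of \cite{BGOW25}.
We have not seen these notes, and they may overlap with Section~\ref{sec-limits}.

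Undecidability of termination alone was already known for integer loops with two linear pieces~\cite{BGM12}.
Our matrix encoding of words follows Paterson~\cite{Pat70}, and the passage to quadratic forms is familiar from undecidability proofs for probabilistic automata, see \cite{BC03}.
Budget variables related to the $q_i$ of Lemma~\ref{lem-cone} occur in \cite{WT26,ZZG26}.


\begin{thebibliography}{99}

\bibitem{ADFG10}
C.~Alias, A.~Darte, P.~Feautrier, and L.~Gonnord.
Multi-dimensional rankings, program termination, and complexity bounds of flowchart programs.
In \emph{SAS}, 2010.

\bibitem{BDG19}
A.~M. Ben-Amram, J.~J. Dom\'enech, and S.~Genaim.
Multiphase-linear ranking functions and their relation to recurrent sets.
In \emph{SAS}, 2019. arXiv:1811.07340.

\bibitem{BG14}
A.~M. Ben-Amram and S.~Genaim.
Ranking functions for linear-constraint loops.
\emph{J. ACM}, 61(4), 2014.

\bibitem{BG15}
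A.~M. Ben-Amram and S.~Genaim.
Complexity of Bradley-Manna-Sipma lexicographic ranking functions.
In \emph{CAV}, 2015. arXiv:1504.05018.

\bibitem{BG17}
A.~M. Ben-Amram and S.~Genaim.
On multiphase-linear ranking functions.
In \emph{CAV}, 2017. arXiv:1703.07547.

\bibitem{BGM12}
A.~M. Ben-Amram, S.~Genaim, and A.~N. Masud.
On the termination of integer loops.
\emph{ACM TOPLAS}, 34(4), 2012.

\bibitem{BGOW25}
A.~M. Ben-Amram, S.~Genaim, J.~Ouaknine, and J.~Worrell.
Termination analysis of linear-constraint programs.
arXiv:2509.06752, 2025.

\bibitem{BC03}
V.~D. Blondel and V.~Canterini.
Undecidable problems for probabilistic automata of fixed dimension.
\emph{Theory Comput. Syst.}, 36(3), 2003.

\bibitem{BMS05}
A.~R. Bradley, Z.~Manna, and H.~B. Sipma.
The polyranking principle.
In \emph{ICALP}, 2005.

\bibitem{CHKX06}
J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia.
Strong computational lower bounds via parameterized complexity.
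\emph{J. Comput. Syst. Sci.}, 72(8), 2006.

\bibitem{Gen26}
S.~Genaim.
Deciding the existence of multiphase-linear ranking functions for affine loops.
arXiv:2612.22710, 2026.

\bibitem{KOW26}
T.~Karimov, J.~Ouaknine, and J.~Worrell.
Termination is decidable for linear constraint loops over the reals.
arXiv:2612.11770, 2026.

\bibitem{LH14}
J.~Leike and M.~Heizmann.
Ranking templates for linear loops.
In \emph{TACAS}, 2014. arXiv:1401.5338.

\bibitem{LH15}
J.~Leike and M.~Heizmann.
Ranking templates for linear loops.
\emph{Log. Methods Comput. Sci.}, 11(1), 2015.

\bibitem{Man74}
Z.~Manna.
\emph{Mathematical Theory of Computation}.
McGraw-Hill, 1974.

\bibitem{OAI26}
OpenAI.
Hilbert's tenth problem over the rational numbers.
Preprint, \url{github.com/openai/math}, 2026.

\bibitem{Pat70}
M.~S. Paterson.
Unsolvability in $3\times3$ matrices.
\emph{Stud. Appl. Math.}, 49, 1970.

\bibitem{Rog67}
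H.~Rogers.
\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem{Sho91}
P.~W. Shor.
Stretchability of pseudolines is NP-hard.
In \emph{Applied Geometry and Discrete Mathematics}. AMS, 1991.

\bibitem{WT26}
X.~Wang and H.~Tan.
The arithmetic of nontermination in linear constraint loops.
arXiv:2612.23692, 2026.

\bibitem{ZZG26}
Y.~Zhao, T.~Zhao, and T.~Gan.
On the termination of linear constraint loops.
arXiv:2612.20477, 2026.

\end{thebibliography}

\end{document}
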